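# A Boundary Normal Form for Pseudo-Rotations with Application to Reeb Flows on the 3-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every smooth irrational pseudo-rotation of the closed disc becomes infinitely tangent to a rigid rotation along the boundary, after a change of coordinates which is smooth and area preserving in the interior. No arithmetic condition is imposed. It follows that every such map is the return map of a smooth Reeb flow on $S^3$. We also show that all area preserving disc maps with boundary rotation number $\alpha$ are return maps of this kind if and only if $\alpha$ is Diophantine.

## 1 Introduction

Throughout, smooth means $C^\infty$ and $\mathbb T=\mathbb R/\mathbb Z$. On the closed unit disc $D$ we write $z=\sqrt{1-y}\,e^{2\pi i\theta}$ and use the area form $\omega=d\theta\wedge dy$. Thus $\partial D=\{y=0\}$ and $D$ has area 1. Let $\mathcal D$ be the group of smooth diffeomorphisms of $D$ preserving $\omega$, and put $R_\alpha(\theta,y)=(\theta+\alpha,y)$. The *rotation number* of $F\in\mathcal D$ is that of its boundary map $f$. We call $F$ a *pseudo-rotation* if it fixes the centre and has no other periodic point.

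A Reeb flow on $S^3$ with a disc-like global surface of section is encoded by an area preserving map of the open disc. Such sections exist, for instance, on all strictly convex energy surfaces [HWZ]. In the opposite direction one can start from $F\in\mathcal D$, put a contact form on its mapping torus, and replace the boundary torus by a closed orbit. The difficulty is to make the flow smooth along this orbit. We use the terminology of Albers, Geiges and Zehmisch [AGZ].

**Definition 1.1.** A map $F\in\mathcal D$ *embeds into a Reeb flow on $S^3$* if there are a smooth contact form $\eta$ on $S^3$ and a topological embedding $\iota:D\to S^3$, smooth on $\operatorname{int}D$, such that

1. $\iota(\partial D)$ is a closed Reeb orbit $B$;
2. $\iota(\operatorname{int}D)$ is transverse to the flow and meets every other orbit in forward and backward time;
3. $\iota^*d\eta=\omega$ on $\operatorname{int}D$, and the first return map is $F$.

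Maps which are rigid rotations near $\partial D$ embed [Hu, ABHS]. In [AGZ], Lerman's contact cuts [L] are used to get a sufficient condition on the $\infty$-jet along $\partial D$. It applies to the pseudo-rotations of Fayad and Katok [FKa], which are infinitely tangent to a rotation along $\partial D$ by construction. This gave the first answer to the question, left open in [BCE], of whether pseudo-rotations occur as return maps of Reeb flows. Further particular examples are announced in [M]. To our knowledge it has remained open whether *every* pseudo-rotation embeds.

The obstacle is small divisors. If $\alpha$ is a Liouville number, then $f$ need not be smoothly conjugate to a rotation, and there is in general no Birkhoff normal form along $\partial D$. We get around this with a conjugacy that is only continuous at the boundary.

**Theorem 1.1.** *Let $F$ be a pseudo-rotation with rotation number $\alpha$. There is a homeomorphism $\Phi$ of $D$, restricting to a smooth area preserving diffeomorphism of $\operatorname{int}D$, such that $\Phi F\Phi^{-1}$ belongs to $\mathcal D$ and is infinitely tangent to $R_\alpha$ along $\partial D$.*

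Together with the contact cut this gives the following.

**Theorem 1.2.** *Every pseudo-rotation embeds into a Reeb flow on $S^3$. The contact structure is the standard one, and the flow has exactly two simple closed orbits.*

For maps with more periodic points, arithmetic does matter. Recall that $\alpha$ is *Diophantine* if $|q\alpha-p|\ge cq^{-\tau}$ for some $c,\tau>0$ and all integers $p$ and $q\geq1$. An irrational number which is not Diophantine is *Liouville*.

**Theorem 1.3.** *All maps in $\mathcal D$ with rotation number $\alpha$ embed into Reeb flows on $S^3$ if and only if $\alpha$ is Diophantine. For any other $\alpha$ there are maps with rotation number $\alpha$, arbitrarily $C^\infty$-close to $R_\alpha$, which do not embed.*

For Diophantine $\alpha$ all three statements follow from the Herman–Yoccoz theorem, the Birkhoff normal form and [AGZ]. What is new is the case of non-Diophantine $\alpha$. Our Liouville counterexamples restrict to $R_\alpha$ on $\partial D$, so the obstruction cannot be read off from the boundary map.

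The proof of Theorem 1.1 rests on the free disc estimate of Avila, Fayad, Le Calvez, Xu and Zhang [AFLXZ], which they combined with bounds on derivatives to prove rigidity. Near the boundary the derivatives grow only polynomially, and the estimate then compensates for the small divisors almost exactly. This yields approximate linearizations at every scale, with very slow growth, which we patch together. Almost reducibility results of Avila and Krikorian, for circle maps and for pseudo-rotations near rotations, are reported in [FKr]. We do not use them.

Section 2 collects what we need on circle maps, area preserving maps and contact cuts. Theorems 1.1 and 1.2 are proved in Section 3, and Theorem 1.3 in Section 4.

## 2 Background

**Notation 2.1.** Maps defined near $\partial D$ are lifted to $\mathbb R\times[0,1)$ without comment. We write $\|\cdot\|$ for the sup norm and $\langle x\rangle$ for the distance from $x$ to $\mathbb Z$. The inequality $X\le Z^{a+o(1)}$ means that $X\le C_\varepsilon Z^{a+\varepsilon}$ for every $\varepsilon>0$. Constants may depend on the map and on the number of derivatives.

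### 2.1 Circle diffeomorphisms

**Continued fractions.** Let $f$ be a smooth circle diffeomorphism with irrational rotation number $\alpha$. Let $p_n/q_n$ be the convergents of $\alpha$ and put $\alpha_n=|q_n\alpha-p_n|$, so that $1/(2q_{n+1})\le\alpha_n\le 1/q_{n+1}$. Let $m_n$ and $M_n$ be the minimum and maximum of $|f^{q_n}-\mathrm{id}-p_n|$. Then $m_n\le\alpha_n\le M_n$ and $M_n\to0$.

**A priori estimates.** Denjoy's distortion estimate gives

$$\|\log Df^j\|\le C+\log(M_n/m_n),\qquad 0\le j\le q_{n+1}.\tag{2.1}$$

Yoccoz [Y] proved that

$$\|\log Df^{q_n}\|\le CM_n^{1/2},\qquad \|D^r\log Df^j\|\le C\Big(\frac{M_n^{1/2}}{m_n}\Big)^r\quad(r\ge1,\ 0\le j\le q_{n+1}),\tag{2.2}$$

and that for every $K$ and all large $n$ (see also [FKh])

$$M_{n+1}\le M_n\frac{\alpha_{n+1}/\alpha_n+CM_n^K}{1-CM_n^{1/2}},\qquad m_{n+1}\ge m_n\frac{\alpha_{n+1}/\alpha_n-CM_n^K}{1+CM_n^{1/2}}.\tag{2.3}$$

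By Watanabe [W],

$$\|Df^{\pm j}\|\le Cj^2,\qquad j\ge1.\tag{2.4}$$

If $\alpha$ is Diophantine, then $f$ is smoothly conjugate to the rotation by $\alpha$ [He, Y].

### 2.2 Area preserving maps

**Free discs.** The following consequence of Franks' lemma and Kac's lemma is [AFLXZ, Lemma 3.1].

**Fact 2.1.** *If $G$ is a pseudo-rotation with rotation number $\beta$ and $U$ is a topological disc with $G(U)\cap U=\emptyset$, then $U$ has area at most $\langle\beta\rangle$.*

**Generating functions.** Let $T(\theta,y)=(\Theta,Y)$ be an area preserving diffeomorphism between collars of $\partial D$. Near $\partial D$ the pair $(\theta,Y)$ is a coordinate system. There is a unique function $s(\theta,Y)$, periodic in $\theta$ and vanishing for $Y=0$, with

$$y=Y+\partial_\theta s,\qquad \Theta=\theta+\partial_Ys.$$

Conversely, such an $s$ defines an area preserving map provided that $1+\partial_\theta\partial_Ys>0$.

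**Interpolation.** On $\mathbb T\times[0,\ell]$ with $\ell\le1$, and on $\mathbb T$ with $\ell=1$, we have

$$\|D^kw\|\le C_K\big(\ell^{-k}\|w\|+\|w\|^{1-k/K}\|D^Kw\|^{k/K}\big),\qquad 0\le k\le K.\tag{2.5}$$

### 2.3 Closing up the mapping torus

The next statement is essentially the criterion of [AGZ]. We include the short proof.

**Proposition 2.1.** *Suppose that $F\in\mathcal D$ is infinitely tangent along $\partial D$ to a map $(\theta,y)\mapsto(\theta+\beta(y),y)$. Then $F$ embeds into a Reeb flow on the standard contact $S^3$.*

*Proof.* Our convention is $\iota_{X_H}\omega=dH$, that is, $\dot\theta=\partial_yH$ and $\dot y=-\partial_\theta H$. Choose a smooth radial function $H_0$ with $H_0'=\beta$ near $\partial D$, and let $\tau_t$ be its flow. The map $G=\tau_1^{-1}F$ has a generating function $s$ which is flat along $\partial D$. Cut off $s$ close to $\partial D$ and multiply it by $t\in[0,1]$. This joins the identity to a map that agrees with $G$ near $\partial D$, and the Hamiltonian of this isotopy is flat along $\partial D$.

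The group of compactly supported area preserving diffeomorphisms of $\operatorname{int}D$ is connected (see [AGZ]). Hence $G$ is the time one map of a Hamiltonian $K_t$ which is flat along $\partial D$ and vanishes for $t$ near $0$ and $1$. So $F$ is the time one map of the periodic Hamiltonian $H=H_0+K_t\circ\tau_t^{-1}$.

Add a constant to $H_0$ so that its boundary value is a large integer $N$. On $D\times\mathbb T$ put $\eta=(1-y)d\theta+H\,dt$. The kernel of $d\eta$ is spanned by $\partial_t+X_H$, and $\eta$ is positive on this field. So $\eta$ is a contact form, and the return map on $D\times\{0\}$ is $F$. With $x=\theta+Nt$ we have

$$\eta=(1-y)\,dx+\big(k(y)+\text{flat}\big)\,dt,\qquad k(0)=0,\quad k'(0)=N+\beta(0)>0.$$

Collapse the circles $\{x=\text{const}\}$ in $\partial D\times\mathbb T$, and use $x$ and $w=\sqrt y\,e^{2\pi it}$ as coordinates near their image. The formula shows that $\eta$ extends to a smooth contact form, with $\{w=0\}$ as a closed Reeb orbit. The map $(z,t)\mapsto(ze^{2\pi iNt},\sqrt y\,e^{2\pi it})$ identifies the quotient with $S^3$. The contact structure is supported by an open book with disc pages, so it is standard [G]. ∎

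## 3 A normal form along the boundary

In this section $F$ is a pseudo-rotation with boundary map $f$ and rotation number $\alpha$. In Section 3.1 we show that $F^{q_n}$ is almost as close to the identity near $\partial D$ as $R_\alpha^{q_n}$ is. Section 3.2 deduces bounds on the iterates of $f$. In Sections 3.3 and 3.4 we find, at each scale, a chart in which $F$ is extremely close to $R_\alpha$. These charts are patched in Section 3.5.

### 3.1 Displacement near the boundary

**Lemma 3.1.** *There is $b\ge11$ such that for all $q\ge2$, $0\le j\le q$ and $k\ge1$,*

$$\|DF^j\|\le Cq^5\quad\text{and}\quad\|D^kF^j\|\le C_kq^{bk}\qquad\text{on }\{y\le q^{-b}\}.$$

*Proof.* On $\partial D$ the matrix $DF$ is triangular with diagonal entries $Df$ and $1/Df$. By (2.4), $\|DF^j\|\le\Lambda:=Cq^5$ on $\partial D$ for $j\le q$.

Suppose that all consecutive products in a sequence of $q$ matrices are bounded by $\Lambda\ge1$. If each matrix is changed by at most $1/(q\Lambda)$, these products remain bounded by $\Lambda(1+1/q)^q\le3\Lambda$. Induction on $j\le q$ now shows the following for $y\le c/(q\Lambda^2)$: the point $F^j(\theta,y)$ is within $3\Lambda y$ of $F^j(\theta,0)$, and all consecutive products of $DF$ along this orbit segment are bounded by $3\Lambda$.

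For $k\ge2$, the derivative $D^kF^{j+1}$ is $(DF\circ F^j)D^kF^j$ plus terms containing at least two derivatives of $F^j$ of lower order. Summing this recursion gives $\|D^kF^j\|\le C_k\Lambda(q\Lambda^2)^{k-1}$, by induction on $k$. ∎

**Lemma 3.2.** *Let $w_n=F^{q_n}-\mathrm{id}-(p_n,0)$. For all $k\ge0$ and $\varepsilon>0$,*

$$\|D^kw_n\|\le C\,q_n^{b(k+2)}\alpha_n^{1-\varepsilon}\qquad\text{on }\{y\le q_n^{-b}\}.$$

*Proof.* Put $\ell=q_n^{-b}$. Let $d$ be the maximum of $|w_n|$ on $\{y\le\ell\}$, attained at $z_0$. Since $d\le M_n+Cq_n^5\ell\to0$, we may assume that $d$ is small. For $K\geq2$, Lemma 3.1 and (2.5) give

$$\|D^kw_n\|\le C\ell^{-k}d^{1-k/K},\qquad k\le K.\tag{3.1}$$

Hence $|w_n-w_n(z_0)|\le d/4$ at the points of the collar within distance $r=c\,\ell d^{1/K}$ of $z_0$. This set contains a round disc of radius $r/4$. Intersect that disc with the band of width $d/2$ through its centre which is perpendicular to $w_n(z_0)$, and call the result $U$.

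Each point of $U$ moves by at least $3d/4$ in the direction of $w_n(z_0)$. Since $d$ and $r$ are small, $F^{q_n}(U)\cap U=\emptyset$ in $D$. The area of $U$ is at least $c\,r\min(r,d)\ge c\,\ell^2d^{1+1/K}$, and by Fact 2.1 it is at most $\alpha_n$. Thus $d\le C\ell^{-2}\alpha_n^{1-1/K}$. Insert this in (3.1) and take $K$ large. ∎

### 3.2 Iterates of the boundary map

**Lemma 3.3.** *We have $\|\log Df^j\|=o(\log j)$, and $\|D^kf^j\|\le j^{o(1)}$ for every $k\ge1$.*

*Proof.* For Diophantine $\alpha$ this follows from the Herman–Yoccoz theorem, so let $\alpha$ be Liouville. In Step 1 we use (2.3) along strings of comparable denominators, as in [Y, FKh]. Step 3 is a variant of Herman's bootstrap [He].

**Step 1.** *We claim that $U_n:=\max(M_n/\alpha_n,\ \alpha_n/m_n)\le q_{n+1}^{o(1)}$.*

Fix $0<\varepsilon<1/10$, and call $n$ a *jump* if $q_{n+1}\ge q_n^L$. There are infinitely many jumps. By Lemma 3.2 we can choose $L$ so that $u=f^{q_n}-\mathrm{id}-p_n$ satisfies $\|u\|_{C^2}\le\alpha_n^{1-\varepsilon}$ at all large jumps. In particular $M_n\le\alpha_n^{1-\varepsilon}$ there.

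Suppose that $u>0$, the other case being symmetric, and let $u(\theta_0)=m_n$. Then $u\le2m_n$ on $[\theta_0,\theta_0+\delta]$, where $\delta=(m_n/\alpha_n^{1-\varepsilon})^{1/2}<1$. The orbit of $\theta_0$ under $\mathrm{id}+u$ stays in this interval for $\lfloor\delta/2m_n\rfloor$ steps. As $\mathrm{id}+u$ has rotation number $\alpha_n$, this number is at most $1/\alpha_n$. Hence $\delta/2m_n\le2/\alpha_n$, that is, $m_n\ge\alpha_n^{1+\varepsilon}/16$. So $U_n\le16\alpha_n^{-\varepsilon}$ at large jumps.

If $n+1$ is not a jump, then $\alpha_{n+1}\ge\alpha_n^L/2$. If moreover $n$ is large and $M_n\le\alpha_n^{1/2}$, then (2.3) with $K\ge2L+1$ gives $U_{n+1}\le(1+C\alpha_n^{1/4})U_n$. The series $\sum\alpha_n^{1/4}$ converges. Starting from a large jump, we get by induction that $U_n\le32\alpha_n^{-\varepsilon}$ for all later $n$. This bound keeps the hypothesis $M_n\le\alpha_n^{1/2}$ in force.

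**Step 2: the first derivative.** By (2.1) and Step 1, $\|\log Df^j\|=o(\log q_{n+1})$ for $j\le q_{n+1}$. Let $q_n\le j<q_{n+1}$. If $j\ge q_{n+1}^{1/3}$ we are done. Otherwise write $j=aq_n+i$ with $0\le i<q_n$. By (2.2),

$$\|\log Df^j\|\le CaM_n^{1/2}+o(\log q_n),$$

and $aM_n^{1/2}\le q_{n+1}^{-1/6+o(1)}$. So $\|\log Df^j\|=o(\log j)$.

**Step 3: higher derivatives.** For a circle diffeomorphism $g$ put

$$\sigma_k(g)=1+\max_{1\le l\le k}\|D^l\log Dg\|^{1/l}.$$

If $Dg\le\Lambda$ with $\Lambda\geq1$, then $\|D^lg\|\le C\Lambda\sigma_k(g)^{l-1}$ for $1\le l\le k+1$. Faà di Bruno's formula therefore gives

$$\|D^r(v\circ g)\|\le C\sum_{l=1}^r\Lambda^l\|D^lv\|\,\sigma_k(g)^{r-l},\qquad 1\le r\le k.$$

It follows that

$$\sigma_k(g_1\circ g)\le C\big(\Lambda\sigma_k(g_1)+\sigma_k(g)\big).\tag{3.2}$$

If $Dg^i\le\Lambda$ for $0\le i\le a$, then also

$$\sigma_k(g^a)\le C\Big(1+\Lambda\max_{1\le l\le k}\big(a\|D^l\log Dg\|\big)^{1/l}\Big).\tag{3.3}$$

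Indeed, let $X=\max_{i\le a}\sigma_k(g^i)$. Writing $\log Dg^i$ as a Birkhoff sum, we get $(X-1)^r\le Ca\sum_{l=1}^r\Lambda^l\|D^l\log Dg\|X^{r-l}$ for some $r\le k$, and this implies (3.3). By Step 2 we may take $\Lambda\le j^{o(1)}$ whenever only iterates of $f$ up to order $j$ are involved.

Let $s\ge0$ be the infimum of the exponents $s'$ such that $\max_{j\le q_n}\sigma_k(f^j)=O(q_n^{s'})$ for every $k$. By (2.2) and Step 1, $s\le1/2$. We claim that

$$\sigma_k(f^j)\le j^{o(1)}q_n^s\qquad\text{whenever}\quad q_n\le j\le q_{n+1}q_n^{1-s}.\tag{3.4}$$

The function $u=f^{q_n}-\mathrm{id}-p_n$ satisfies $\|u\|\le q_{n+1}^{-1+o(1)}$, and $\|D^Ku\|\le q_n^{sK+o(1)}$ for every $K\ge2$. Fix $0<\varepsilon<1/2$. By (2.5) with $K$ large, $\|D^lu\|\le Cq_{n+1}^{-1+\varepsilon}q_n^{sl}$ for $l\le k+1$. Since $1+Du$ is bounded away from zero,

$$\|D^l\log Df^{q_n}\|\le C\kappa\,q_n^{sl}\quad(1\le l\le k),\qquad\kappa:=q_{n+1}^{-1+\varepsilon}q_n^s\le1.$$

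Write $j=aq_n+i$ with $0\le i<q_n$. As $jq_n^{s-1}\le q_{n+1}$, we have $a\kappa\le jq_n^{s-1}q_{n+1}^{-1+\varepsilon}\le j^\varepsilon$. Now (3.3) for $g=f^{q_n}$, (3.2) and the definition of $s$ give (3.4).

Suppose that $s>0$ and put $c=s/4$. For large $j$ let $n$ be minimal with $j\le q_{n+1}q_n^{1-s}$. Then $j>q_nq_{n-1}^{1-s}$. There are two cases.

- If $q_n\le j^{1-c}$, then (3.4) gives $\sigma_k(f^j)\le j^{s(1-c)+o(1)}$.
- If $q_n>j^{1-c}$, then $q_{n-1}^s\le q_{n-1}^{1-s}<j^c$. By (3.4) at the index $n-1$ and the definition of $s$, we get $\sigma_k(f^i)\le j^{c+o(1)}$ for all $i\le q_n$. Writing $j=aq_n+i$ with $a\le j^c$, we get $\sigma_k(f^j)\le j^{2c+o(1)}$ from (3.2) and (3.3).

In both cases $\sigma_k(f^j)\le j^{s-s^2/4+o(1)}$ for every $k$, which contradicts the definition of $s$. So $s=0$, and (3.4) completes the proof. ∎

### 3.3 Tame charts

We now consider families indexed by a large real parameter $\lambda$, which we usually omit. No regularity in $\lambda$ is required.

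**Definition 3.1.** A family of functions is *tame* if, for every $\varepsilon>0$, it is defined on $\{y\le\lambda^{-\varepsilon}\}$ for large $\lambda$, and each of its $C^k$ norms there is at most $\lambda^{o(1)}$. It is *negligible* if these norms are $O(\lambda^{-N})$ for every $N$. A *tame chart* is a family $\Psi$ of area preserving diffeomorphisms between collars of $\partial D$ such that $\Psi-\mathrm{id}$ and $\Psi^{-1}-\mathrm{id}$ are tame.

Compositions of tame charts are tame charts. We will use three further remarks.

**Taylor coefficients.** By Taylor's formula, a tame function is negligible if all its Taylor coefficients in $y$ along $\partial D$ are. In Sections 3.3 and 3.4, $O(y^m)$ denotes a tame function whose Taylor coefficients of order less than $m$ are negligible.

**Completion.** Suppose that $\Theta-\theta$ is tame and that $1/\partial_\theta\Theta(\theta,0)$ is positive and tame. Then $(\Theta,y)$ is a coordinate system on the collars above. Put $Y=\int_0^y(\partial_\theta\Theta)^{-1}dy$, the integral being taken along the level curves of $\Theta$. Then $d\Theta\wedge dY=\omega$, and $(\Theta,Y)$ is a tame chart. We call it the *completion* of $\Theta$.

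**Diagonal choice.** Suppose that for each $N$ we can solve a problem, for all $\lambda\ge\lambda(N)$, by a function of $C^N$ norm at most $\lambda^{1/N}$ with an error of $C^N$ norm at most $\lambda^{-N}$. Letting $N$ tend to infinity slowly with $\lambda$, we get a tame solution with negligible error.

For a tame chart $\Psi$ write

$$G=\Psi F\Psi^{-1},\qquad G(\theta,y)=(\theta+\alpha+e,\ y+e_*).$$

We say that $\Psi$ has *order $r$* if $e=O(y^r)$. Since $G$ preserves area,

$$\partial_ye_*=-\partial_\theta e\,(1+\partial_ye_*)+\partial_ye\,\partial_\theta e_*.\tag{3.5}$$

As $e_*$ vanishes on $\partial D$, for $r\ge1$ this gives

$$e=O(y^r)\ \Rightarrow\ e_*=O(y^{r+1}),\qquad e=cy^r+O(y^{r+1})\ \Rightarrow\ e_*=O(y^{r+2}),\tag{3.6}$$

where $c=c(\lambda)$ is a tame constant.

**Lemma 3.4.** *There is a tame chart of order 1 whose boundary maps converge uniformly, as $\lambda\to\infty$, to a homeomorphism $h$ conjugating $f$ to $R_\alpha$.*

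*Proof.* Given $N$, put $J=\lceil\lambda^{N+1}\rceil$ and $h_J=\frac1J\sum_{j<J}(f^j-j\alpha)$. Then

$$h_J\circ f-h_J-\alpha=(f^J-\mathrm{id}-J\alpha)/J.$$

By Lemma 3.3, $h_J-\mathrm{id}$ and $1/Dh_J$ are tame, and the right side has $C^N$ norm at most $\lambda^{-N}$ for large $\lambda$. Make a diagonal choice and take the completion. By Denjoy's theorem and the unique ergodicity of $R_\alpha$, the maps $h_J$ converge uniformly to a conjugacy. ∎

### 3.4 Raising the order

Let $\Psi$ have order $r\ge1$. Write $e=y^r\varphi(\theta)+O(y^{r+1})$, and let $c$ be the mean value of the tame function $\varphi$.

**Lemma 3.5.** *There is a tame function $\psi(\theta)$ such that $\varphi+\psi\circ R_\alpha-\psi-c$ is negligible.*

*Proof.* Fix $N$. Let $\tau,\varepsilon>0$ be small, depending on $N$ and $r$. Let $q=q_n$ be the last denominator with $q_n\le2\lambda^\tau$. We compute in two ways the coefficient of $y^r$ in

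$$\theta\circ G^q-\theta-q\alpha=\sum_{j<q}e\circ G^j.$$

By Lemma 3.1, the derivatives of the $G^j$ along $\partial D$ are bounded by powers of $\lambda$. The boundary map of $G^j$ differs from $R_{j\alpha}$ by a negligible amount in $C^1$, and on $\partial D$ the function $\partial_y(y\circ G^j)$ is the reciprocal of its derivative. So the coefficient equals $S_q\varphi:=\sum_{j<q}\varphi\circ R_{j\alpha}$, up to an error $O(\lambda^{-M})$ for every $M$.

On the other hand,

$$G^q-\mathrm{id}-(p_n,0)=\big(\Psi\circ(\mathrm{id}+w_n)-\Psi\big)\circ\Psi^{-1}.$$

Along $\partial D$ its derivatives of order $r$ are at most $\lambda^{o(1)}\|w_n\|_{C^r}(1+\|w_n\|_{C^r})^r$. Lemmas 3.1 and 3.2 now give

$$\|S_q\varphi\|\le\lambda^{b'\tau+o(1)}\alpha_n^{1-\varepsilon}+O(\lambda^{-M})\quad\text{for every }M,\tag{3.7}$$

where $b'=b(r^2+r+2)$.

Consider a Fourier mode $l$ with $0<|l|\le\lambda^\tau$. Note that $|l|\alpha_n<1/2$.

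- If $q\nmid l$, then $\langle l\alpha\rangle\ge1/q-|l|\alpha_n/q\ge1/(2q)$.
- If $q\mid l$, then $\langle l\alpha\rangle=|l|\alpha_n/q\ge\alpha_n$ and $q\langle l\alpha\rangle<1/2$. Hence $|\sum_{j<q}e^{2\pi ijl\alpha}|\ge2q/\pi$, and so $|\hat\varphi(l)|\le2\|S_q\varphi\|$.

Define a trigonometric polynomial $\psi$ by $\hat\psi(l)=\hat\varphi(l)/(1-e^{2\pi il\alpha})$ for these modes, omitting the multiples of $q$ if $\alpha_n<\lambda^{-4N}$. By (3.7), every coefficient of $\psi$ is at most $\lambda^{b'\tau+4N\varepsilon+o(1)}$. So $\|\psi\|_{C^N}\le\lambda^{1/N}$ if $\tau$ and $\varepsilon$ are small enough.

The error consists of the modes $|l|>\lambda^\tau$ and the omitted ones. The former have a negligible sum because $\varphi$ is tame. By (3.7), the latter contribute at most $\lambda^{(N+1+b')\tau-4N(1-\varepsilon)+o(1)}$ to the $C^N$ norm. So the error is at most $\lambda^{-N}$ for large $\lambda$, and a diagonal choice finishes the proof. ∎

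The completion of $\theta+y^r\psi(\theta)$ has second component $y+O(y^{r+1})$ and is the identity on $\partial D$. Composing $\Psi$ with it replaces $\varphi$ by $\varphi+\psi\circ R_\alpha-\psi$. We may therefore assume that $e=cy^r+O(y^{r+1})$.

**Lemma 3.6.** *The constant $c$ is negligible.*

*Proof.* We use Birkhoff's argument for twist maps. Suppose that $|c|\ge\lambda^{-L}$ along a sequence $\lambda\to\infty$. Put $\delta=\lambda^{-L-1}$ and $\mu=c\delta^r$, and rescale by $y=\delta v$ with $1/2\le v\le3$. By (3.6), $G$ becomes

$$(\theta,v)\mapsto(\theta+\alpha+\mu v^r,\ v)+E,\qquad\|E\|_{C^1}\le\lambda^{o(1)}\delta^{r+1}=o(|\mu|).$$

Let $j=\lceil10/|\mu|\rceil$. By the discrete Gronwall inequality, $G^j$ differs on $\mathbb T\times[1,2]$ from $(\theta+j\alpha+j\mu v^r,v)$ by $o(1)$ in $C^1$. So for some integer $p$, the set on which $G^j$ advances $\theta$ by exactly $p$ is a graph $\Gamma$ over $\mathbb T$.

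Since $F^j$ preserves area, the curve $\Psi^{-1}(\Gamma)$ meets its image. A point of $\Gamma$ which $G^j$ maps into $\Gamma$ keeps its angle, and hence is fixed. This gives a periodic point of $F$ other than the centre, a contradiction. ∎

**Proposition 3.1.** *There is a tame chart $\Psi$ such that $\Psi F\Psi^{-1}-R_\alpha$ is negligible and the boundary maps of $\Psi$ converge uniformly to $h$.*

*Proof.* By Lemmas 3.4–3.6 there are tame charts of every order, all with the same boundary maps. Let $\Theta^{(N)}$ be the Taylor polynomial of degree $N$ in $y$ of the first component of a chart of order $N+1$. Then $\Theta^{(N)}\circ F-\Theta^{(N)}-\alpha=O(y^{N+1})$.

A diagonal choice gives $\Theta$, with $\Theta-\theta$ tame and with the same boundary values, such that all Taylor coefficients of $\Theta\circ F-\Theta-\alpha$ are negligible. Its completion has every order. By (3.6), both $e$ and $e_*$ are then negligible. ∎

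### 3.5 Patching the charts

Cutting off a Hamiltonian would cost a factor $\exp(\lambda^{o(1)})$, which is too much. We cut off a generating function instead.

**Lemma 3.7.** *Let $T$ be a tame chart with boundary map $\mathrm{id}+u$. For large $\lambda$ there is $\hat T\in\mathcal D$ such that*

1. *$\hat T=T$ on $\{y\le\lambda^{-7/4}\}$ and $\hat T=\mathrm{id}$ on $\{y\ge\lambda^{-1}\}$;*
2. *each derivative of $\hat T^{\pm1}$ is bounded by a power of $\lambda$, and $\hat T$ changes $\theta$ by at most $\|u\|+o(1)$;*
3. *if $TR_\alpha-R_\alpha T$ is negligible, so is $\hat TR_\alpha-R_\alpha\hat T$.*

*Proof.* The generating function of $T$ is $s=Yu(\theta)+Y^2v(\theta,Y)$ with $u$ and $v$ tame. We have $\Lambda^{-1}\le1+u'\le\Lambda$ for some $1\le\Lambda\le\lambda^{o(1)}$. Put $a=\lambda^{-3/2}$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Fix also a bump function $\varrho\geq0$ supported in $[1/2,1]$ with $\int\varrho=\int_0^\infty\chi$. Define $\zeta$ by

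$$\zeta(0)=0,\qquad\zeta'(Y)=\chi(Y/a)-a\lambda\,\varrho(\lambda Y).$$

Then $\zeta=Y$ on $[0,a]$, $\zeta=0$ for $Y\ge\lambda^{-1}$, and $-C\lambda^{-1/2}\le\zeta'\le1$. Put

$$\hat s=\zeta(Y)u(\theta)+\chi(Y/a)Y^2v(\theta,Y).$$

For large $\lambda$,

$$1+\partial_\theta\partial_Y\hat s\ \ge\ (1-\zeta')+\zeta'(1+u')-a\lambda^{o(1)}\ \ge\ \frac1{2\Lambda}.$$

So $\hat s$ generates a map $\hat T\in\mathcal D$, which satisfies 1 and 2.

The map $R_\alpha^{-1}TR_\alpha$ has generating function $s(\theta+\alpha,Y)$. Under the hypothesis of 3, the function $s$ is therefore invariant under $R_\alpha$ up to a negligible error. The same then holds for $u$, $v$ and $\hat s$, and 3 follows. ∎

*Proof of Theorem 1.1.* Let $\Psi_\lambda$ be given by Proposition 3.1, and put $G_\lambda=\Psi_\lambda F\Psi_\lambda^{-1}$. The tame chart $T_\lambda=\Psi_{\lambda^2}\Psi_\lambda^{-1}$ conjugates $G_\lambda$ to $G_{\lambda^2}$, so it commutes with $R_\alpha$ up to a negligible error. Choose $\lambda_0$ large, put $\lambda_{i+1}=\lambda_i^2$, and write $\Psi_i,G_i,T_i$ for the maps at $\lambda=\lambda_i$. Define

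$$\Phi_0=\hat\Psi_0,\qquad\Phi_{i+1}=\hat T_i\Phi_i,\qquad F_i=\Phi_iF\Phi_i^{-1}.$$

We claim that

$$\Phi_i^{-1}=\Psi_i^{-1}\quad\text{on }\{y\le\lambda_i^{-19/20}\},\qquad i\ge1.\tag{3.8}$$

Indeed, $T_i^{-1}$ maps $\{y\le\lambda_{i+1}^{-19/20}\}$ into $\{y\le\lambda_i^{-9/5}\}$. On the latter set $\hat T_i=T_i$, and $\Phi_i^{-1}=\Psi_i^{-1}$ by induction, or by Lemma 3.7 if $i=0$. This proves (3.8).

The sequence $\Phi_i^{-1}$ is eventually constant on each compact subset of $\operatorname{int}D$. By (3.8), $\Phi_i^{-1}$ maps $\{y\le\lambda_i^{-1}\}$ into $\{y\le\lambda_i^{-1/2}\}$. So the $\Phi_i$ converge to a smooth area preserving diffeomorphism $\Phi$ of $\operatorname{int}D$.

On the preimage of $\{\lambda_{i+1}^{-1}\le y\le\lambda_i^{-1}\}$ we have $\Phi=\hat T_i\Psi_i$. The boundary maps of $\Psi_i$ tend to $h$, and those of $T_i$ tend to the identity. By Lemma 3.7(2), $\theta\circ\Phi(\theta,y)\to h(\theta)$ uniformly as $y\to0$. Hence $\Phi$ extends to a homeomorphism of $D$.

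By (3.8), $F_i=G_i$ on $\{y\le2\lambda_i^{-1}\}$. By Lemma 3.7, on this set $F_{i+1}-R_\alpha$ is $O(\lambda_i^{-N})$ in $C^k$, for all $k$ and $N$. The later maps $\hat T_{i+1},\hat T_{i+2},\dots$ are supported in $\{y\le\lambda_i^{-2}\}$. So for large $i$,

$$\Phi F\Phi^{-1}=F_{i+1}\quad\text{on }\{2\lambda_i^{-2}\le y\le2\lambda_i^{-1}\}.$$

These annuli cover a collar. Thus every derivative of $\Phi F\Phi^{-1}-R_\alpha$ tends to zero faster than any power of $y$, and the theorem follows. ∎

*Proof of Theorem 1.2.* By Proposition 2.1, $\Phi F\Phi^{-1}$ embeds by means of some $\iota$. Then $F$ embeds by means of $\iota\circ\Phi$. The only simple closed orbits are $B$ and the orbit through the fixed point. ∎

## 4 Maps with a given rotation number

We now prove Theorem 1.3. The Diophantine case is in Section 4.1. In Section 4.2 we compare the two natural pairs of angles near the orbit $B$. This comparison is used in Sections 4.3 and 4.4 to rule out embeddings of certain maps with rational and Liouville rotation numbers.

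### 4.1 Diophantine rotation numbers

Let $F\in\mathcal D$ have Diophantine rotation number $\alpha$. We recall the Birkhoff normal form, using charts which do not depend on $\lambda$. From now on $O(\cdot)$ has its usual meaning.

By the Herman–Yoccoz theorem we may assume that $f=R_\alpha$. Suppose that $\theta\circ F=\theta+\beta(y)+y^r\varphi(\theta)+O(y^{r+1})$ with $\beta$ a polynomial and $r\geq1$. By (3.5), $y\circ F=y+O(y^{r+1})$. The equation $\varphi+\psi\circ R_\alpha-\psi=\int\varphi$ has a smooth solution, and the completion of $\theta+y^r\psi$ raises $r$ by one.

Borel's lemma now gives a chart in which $F$ is infinitely tangent to a map $(\theta+\beta(y),y)$. By Lemma 3.7 this chart agrees near $\partial D$ with an element of $\mathcal D$. So $F$ embeds by Proposition 2.1.

### 4.2 Angles near the binding

Suppose that $F$ embeds. Then $S^3\setminus B$ is the mapping torus of $F|_{\operatorname{int}D}$. An isotopy $F_t$ from the identity to $F$ identifies it with $\operatorname{int}D\times\mathbb T$, so that the orbits are reparametrizations of the curves $t\mapsto(F_t(z),t)$. In particular we have angles $(\theta,t)$ near $B$.

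Choose also coordinates $(x,w)\in\mathbb T\times\mathbb C$ on a tubular neighbourhood of $B=\{w=0\}$, such that $\dot x\ge c>0$ along the Reeb flow. Put $\vartheta=\arg w/2\pi$. The sets $\{0<y<\delta\}$ and the sets $\{0<|w|<\delta\}$ form two neighbourhood bases of the end of $S^3\setminus B$. Each set retracts to a torus. Hence, near $B$,

$$x=l_1\theta+l_2t+u_1,\qquad\vartheta=l_3\theta+l_4t+u_2,\tag{4.1}$$

where the $l_i$ are integers with $l_1l_4-l_2l_3=\pm1$. The real functions $u_1,u_2$ are continuous off $B$, but possibly unbounded.

### 4.3 Rational rotation numbers

Let $\alpha=p/q$ in lowest terms. Take $H=\kappa\,y\sin6\pi q\theta$ on $\{y\le1/2\}$, with $\kappa>0$ small, and cut it off radially. Let $\phi_H^t$ be its flow, and put $F_t=R_{t\alpha}\phi_H^t$. Then $F=F_1$ has rotation number $\alpha$, and $F\to R_\alpha$ as $\kappa\to0$.

**Proposition 4.1.** *This map $F$ does not embed.*

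*Proof.* Suppose that it does, and let $V=\{0<y\le\delta\}\subset S^3\setminus B$ with $\delta$ small. In the rotating angle $\theta-t\alpha$, the motion in $V$ is given by

$$\dot\theta=\kappa\sin6\pi q\theta,\qquad\dot y=-6\pi q\kappa\,y\cos6\pi q\theta.$$

The points whose forward orbit stays in $V$ are those with $\theta-t\alpha\in\frac1{3q}\mathbb Z$. They form a set with three components, and their orbits converge to $B$.

Suppose that $B$ is hyperbolic. The complement of $B$ in a small local stable manifold has at most two components. It lies in the set just described and meets all three of its components. This is impossible.

So $B$ is not hyperbolic. Then, for every $\varepsilon>0$, a ball of radius $c_\varepsilon e^{-\varepsilon T}$ centred on $B$ stays in $V\cup B$ during the Reeb time interval $[0,T]$. Its volume is at least $c'_\varepsilon e^{-3\varepsilon T}$.

On the other hand, almost every point of $V$ lies on a *passage*, that is, an orbit segment in $V$ with both ends on $\{y=\delta\}$. The function $H$ is constant on a passage, and $|\sin6\pi q\theta|\ge|H|/\kappa\delta$ there. So on a passage which meets the section $j$ times we have $|H|\le Ce^{-j/C}$. On $\{y=\delta\}$ the form $d\eta$ equals $\pm dH\wedge dt$. Hence these passages carry a flux of at most $Ce^{-j/C}$.

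The function $u_1$ is bounded on the compact torus $\{y=\delta\}$. By (4.1), such a passage therefore lasts a Reeb time of at most $C(j+1)$. Summing over $j$, we find that the passages lasting at least $T$ fill a volume of at most $Ce^{-T/C}$. For small $\varepsilon$ this contradicts the previous paragraph. ∎

### 4.4 Liouville rotation numbers

Here the obstruction is the way in which the rotation number of an invariant circle depends on the area it cuts off. The example is built by successive resonant perturbations, in the manner of Anosov and Katok (see [FKa]).

**Lemma 4.1.** *Let $\alpha$ be Liouville. Arbitrarily $C^\infty$-close to $R_\alpha$ there is $F\in\mathcal D$ with $f=R_\alpha$, together with numbers $A_n\to0$ and annuli $W_n$ converging to $\partial D$, such that the following holds. The annulus $W_n$ is foliated by smooth invariant circles. The areas between these circles and $\partial D$ range over $[A_n/2,A_n]$, and their rotation numbers $\beta$ satisfy*

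$$nA_n^2\le|\beta-\alpha|\le A_n/n.\tag{4.2}$$

*Proof.* Start with $F_0=R_\alpha$. Suppose that, in an area preserving chart on a collar of $\partial D$, the map $F_n$ is the time one map of

$$H_n(y)=\alpha y+k_ny^3+O(y^4).$$

Choose $\delta$ so small that the collar $\{y\le\delta\}$ of this chart is disjoint from $W_1,\dots,W_n$. Let $\chi(y)$ be supported in $[0,\delta)$ and equal to 1 near 0. Choose $p/q$ with $q\geq2$ such that $\nu=\alpha-p/q$ satisfies $|\nu|\le q^{-N}$, and put

$$K=H_n(y)-\frac pq\,y+|\nu|^{1/4}\chi(y)\,y^2\sin2\pi q\theta.$$

Let $F_{n+1}=R_{p/q}\,\phi_K^1$ on the collar, and $F_{n+1}=F_n$ elsewhere. On the collar this is the time one map of $H_n+|\nu|^{1/4}\chi y^2\sin2\pi(q\theta-pt)$. So $F_{n+1}=F_n$ on $\partial D$, and $F_{n+1}\to F_n$ in $C^\infty$ as $N\to\infty$.

With $u=|\nu|^{1/4}\sin2\pi q\theta$, the level curves $K=E$ near $\partial D$ are the graphs

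$$y=\frac E\nu-\frac{u}{\nu^3}E^2+\Big(\frac{2u^2}{\nu^5}-\frac{k_n}{\nu^4}\Big)E^3+O(E^4).$$

Integrating over $\theta$ gives the area $A$ under the graph, and inverting gives

$$E=\nu A+k_{n+1}A^3+O(A^4),\qquad k_{n+1}=k_n-|\nu|^{1/2}/\nu.$$

Pass to action-angle coordinates for $K$ near $\partial D$. Since $K$ is invariant under $R_{p/q}$, this rotation keeps its form. So $F_{n+1}$ is the time one map of $\alpha A+k_{n+1}A^3+O(A^4)$, which restores the inductive hypothesis.

For large $N$ we have $|k_{n+1}|\ge2(n+1)$. The circle of action $A$ has rotation number $\alpha+3k_{n+1}A^2+O(A^3)$. So (4.2) holds on $W_{n+1}=\{A_{n+1}/2\le A\le A_{n+1}\}$ if $A_{n+1}$ is small enough. Taking $N$ large enough at each step, we get a limit $F$ in $C^\infty$, and $F=F_n$ on $W_n$. ∎

**Proposition 4.2.** *The map $F$ of Lemma 4.1 does not embed.*

*Proof.* Suppose that it does. Let $g$ be the local return map on the disc $\Delta=\{x=0\}$. It preserves the area form $d\eta|_\Delta$. We write $X\asymp Z$ if $X/Z$ is bounded above and below by positive constants independent of $n$.

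**Invariant curves of $g$.** Each circle $\Gamma$ of $W_n$ sweeps out an invariant torus. This torus bounds an invariant neighbourhood of $B$, which shrinks to $B$ as $n\to\infty$. For large $n$ the neighbourhood meets $\Delta$ in a $g$-invariant set $\Omega_\Gamma$ with smooth boundary. The component of the centre and its outer boundary are invariant. Since the neighbourhood and the torus are connected, $\Omega_\Gamma$ is a disc. By (4.1), the rotation number of $g$ on $\partial\Omega_\Gamma$ is

$$\hat\beta=\frac{l_3\beta+l_4}{l_1\beta+l_2}.$$

As the curves shrink to the centre, $\hat\beta$ tends to the rotation number $\rho$ of $Dg(0)$ acting on the circle of directions. Hence $\rho=(l_3\alpha+l_4)/(l_1\alpha+l_2)$. In particular $\rho$ is irrational, and $|\hat\beta-\rho|\asymp|\beta-\alpha|$.

**Areas.** By the ergodic theorem, the area which an invariant set near $B$ cuts on $\Delta$ is an integral over its trace on the global section. The integrand is the asymptotic number of crossings of $\Delta$ per return to the global section. At a recurrent point, (4.1) shows that this number is $l_1\bar\beta+l_2$, where $\bar\beta$ is the mean displacement of $\theta$ per return.

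Since $f=R_\alpha$, the number $\bar\beta$ is uniformly close to $\alpha$ near $\partial D$. Also $l_1\alpha+l_2\ne0$. So the area of $\Omega_\Gamma$ is $\asymp A_n$. The same holds for the annulus $\hat W_n$ filled by the curves $\partial\Omega_\Gamma$ with $\Gamma\subset W_n$.

**Normal form.** As $\rho$ is irrational, $g$ has a Birkhoff normal form to any finite order. There are thus area preserving polar coordinates $(\vartheta,I)$ on $\Delta$, with $I$ the enclosed area, in which

$$g(\vartheta,I)=\big(\vartheta+\rho+\gamma I+O(I^2),\ I+O(I^4)\big).$$

*Suppose that $\gamma\ne0$.* Average the angular displacement over the invariant set $\hat W_n$. The mean of $I$ over a set is at least half its area. So some circle of $W_n$ has $|\hat\beta-\rho|\ge cA_n$. For large $n$ this contradicts the second inequality in (4.2).

*Suppose that $\gamma=0$.* Fix a circle $\Gamma$ of $W_n$. Let $I_0$ be the minimum of $I$ on $\partial\Omega_\Gamma$, so that $I_0\le CA_n$. Let $S\subset\Omega_\Gamma$ be a radial segment from the centre to a point where this minimum is attained. For $j\le I_0^{-2}$ the iterate $g^j$ keeps $S$ in $\{I\le2I_0\}$, and changes the angle of each of its points by $j\rho+O(jI_0^2)$. Choose $j\asymp I_0^{-2}$ such that this error is less than $1/4$ and $\langle j\rho\rangle\ge1/4$.

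Put $m=\lfloor j\rho\rfloor$. In the universal cover of $\Omega_\Gamma$ minus the centre, the arc $g^j(S)$ is disjoint from all integer translates of $S$. Near the centre it lies between $S+m$ and $S+m+1$. So its end point lies on the boundary between the end points of these two translates. Hence $m\le j\hat\beta\le m+1$, and

$$|\hat\beta-\rho|\le1/j\le CA_n^2.$$

For large $n$ this contradicts the first inequality in (4.2). ∎

Section 4.1 and Propositions 4.1 and 4.2 together prove Theorem 1.3.
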